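\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{defn*}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pr}{\operatorname{Prob}}
\newcommand{\supp}{\operatorname{supp}}
\DeclareMathOperator{\interior}{int}
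\newcommand{\csr}{C^*_{\la_\G}(\G)}
\newcommand{\csx}{C^*_{\la_{\G/\G_x}}(\G)}

\title{Trees, boundary stabilizers and nuclear quasi-regular representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study nuclearity of the simple $C^*$-algebras generated by quasi-regular representations of boundary stabilizers, for groups acting on trees with amenable vertex stabilizers.

Under a growth condition on the fixators of half-trees, these algebras are Kirchberg algebras and the reduced group $C^*$-algebra is residually nuclear. For Le Boudec's groups $G(F,F')$ with $F$ acting freely, the algebra of a boundary stabilizer is nuclear exactly when $F'$ is $2$-transitive, although the groupoid of germs does not depend on $F'$.

As an application, we obtain a finitely generated non-amenable simple group whose reduced $C^*$-algebra maps onto a Kirchberg algebra.
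\end{abstract}

\maketitle

\section{Introduction}

Boundary actions decide when the reduced $C^*$-algebra of a discrete group $\G$ is simple \cite{KK} and when it has a unique trace \cite{BKKO}. Kalantar and Scarparo \cite{KS} extended this theory to the quasi-regular representations $\la_{\G/\G_x}$, where $x$ is a point of a $\G$-boundary $X$. They proved that $\csx$ is simple precisely when the group of germs at $x$ is amenable, and that it has no trace if the action is faithful and not topologically free. For extreme boundaries, pure infiniteness was later established by Flores and Gondek \cite{FG}.

What separates these algebras from Kirchberg algebras is therefore nuclearity, a point raised for Thompson's group $T$ in \cite[Question 6.2]{KS}. The nuclear examples of Haagerup and Olesen \cite{HO} and of Brix and Scarparo \cite{BS} have a common explanation: the algebra generated by the group contains $C(X)$, and so it is the algebra of an amenable groupoid. In those examples the stabilizers are not amenable.

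We are interested in amenable stabilizers, since then $\csx$ is a quotient of $\csr$. The basic faithful boundary actions which have amenable stabilizers and are not topologically free are Le Boudec's actions on trees \cite{LB17}, which showed that the unique trace property does not imply $C^*$-simplicity. For the groups $G(F,F')$ of that paper the explanation above is unavailable, because $\csx$ contains no non-constant function on $X$ (Proposition \ref{prop:nofunctions}). We show that it is often nuclear nevertheless, and we determine exactly when.

\medskip

Let $\G$ be a group of automorphisms of a tree $T$. Our results concern the following class of representations.

\begin{defn*}
A unitary representation $\pi$ of $\G$ is \emph{$k$-local} if
\[
(1-\pi(g_0))(1-\pi(g_1))\cdots(1-\pi(g_k))=0
\]
whenever $g_0,\dots,g_k\in\G$ are supported on pairwise disjoint half-trees.
\end{defn*}

For $k=1$ this is the relation which Haagerup and Olesen observed for Thompson's groups (see \cite[Proposition 6.3]{KS}).

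In Definition \ref{def:large} we introduce a growth condition, called having \emph{large fixators}. On a regular tree, it holds if the elements supported on any given half-tree act transitively on each of its levels. All trees have bounded valence, at least $3$.

\begin{theorem*}[Theorem \ref{thm:nuclear}, Corollaries \ref{cor:residual} and \ref{cor:Kirchberg}]
Let $\G\leq\Aut(T)$ be a countable group with amenable vertex stabilizers and large fixators. Then $C^*_\pi(\G)$ is nuclear for every $k$ and every $k$-local representation $\pi\prec\la_\G$.

Consequently, $\csr$ is residually nuclear. If $\partial T$ is an extreme boundary, then $\csx$ is a Kirchberg algebra for every $x\in\partial T$.
\end{theorem*}

For Le Boudec's groups we also prove the converse.

\begin{theorem*}[Theorem \ref{thm:LB}]
Let $d\geq3$ and $F\leq F'\leq\Sym(d)$, where $F$ acts freely and $F'$ preserves the orbits of $F$. Let $\G=G(F,F')$ and $x\in\partial T$. Then $\csx$ is nuclear iff it is a Kirchberg algebra, iff $F'$ is $2$-transitive.
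\end{theorem*}

For fixed $F$, all these actions have the same amenable Hausdorff groupoid of germs. Thus nuclearity, unlike the properties characterized in \cite{KS}, cannot be read off from the groupoid of germs.

It is easy to produce Kirchberg quotients of $\csr$ from an amenable normal subgroup. For instance, the reduced $C^*$-algebra of $(\Z/4)\wr\mathbb{F}_2$ maps onto $C(\partial\mathbb{F}_2)\rtimes\mathbb{F}_2$. We are not aware of an earlier example of a non-trivial group with trivial amenable radical whose reduced $C^*$-algebra has a non-zero nuclear quotient.

\begin{theorem*}[Corollary \ref{cor:simple}]
There is a finitely generated non-amenable simple group whose reduced $C^*$-algebra is residually nuclear and maps onto a Kirchberg algebra.
\end{theorem*}

The closest earlier results concern locally compact groups. Houdayer and Raum \cite{HR} proved that failure of local $2$-transitivity obstructs injectivity of the von Neumann algebra of a closed non-amenable group acting minimally on a tree. Caprace, Kalantar and Monod \cite{CKM} related the type I property of boundary representations to cocompact amenable subgroups. Our analysis of vectors fixed by half-tree fixators is modelled on Ol'shanskii's work on $\Aut(T)$ \cite{Ols,FN}, although our representations need not extend to the closure of $\G$. Recovering multiplication operators from such fixed vectors is a known method for proving irreducibility (see \cite{Dud}). Removing a subexponential constant by taking powers is an idea we take from \cite{CHH,KV}.

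We do not obtain a criterion for nuclearity that applies to all boundaries. Even for trees, we prove that our necessary and sufficient conditions agree only for the groups $G(F,F')$.

\medskip

The paper is organized as follows. Section \ref{sec:prelim} collects notation and known results. In Section \ref{sec:fixed} we prove injectivity for the part of a representation generated by vectors that are fixed on both sides of an edge. Section \ref{sec:local} treats the remaining part of a $k$-local representation and proves the nuclearity theorem. Section \ref{sec:obstruction} contains the obstruction to nuclearity, and Section \ref{sec:LB} the applications to Le Boudec's groups.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\G$ is a countable discrete group. For a unitary representation $\pi$ on $\cH_\pi$, we write $C^*_\pi(\G)$ for the $C^*$-algebra generated by $\pi(\G)$. We call $\pi$ \emph{tempered} if $\pi\prec\la_\G$. A permutation representation with amenable stabilizers is tempered.

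\subsection{Boundary actions}
A compact $\G$-space $X$ with more than two points is an \emph{extreme boundary} if every proper closed subset can be moved into every non-empty open subset. Such a space is a $\G$-boundary. For a $\G$-boundary $X$, let $\mathfrak{b}_X\colon\partial_F\G\to X$ be the canonical map from the Furstenberg boundary. We write $X^g$ for the fixed set of $g$, and $\G_x^0$ for the group of elements that fix a neighborhood of $x$ pointwise.

A covariant representation $(\pi,\rho)$ of $(\G,X)$, with $\rho\colon C(X)\to B(\cH_\pi)$ unital, is \emph{germinal} if $\pi(g)\rho(f)=\rho(f)$ whenever $\supp f\subset\interior X^g$.

\begin{theorem}[{\cite[Lemma 2.8, Propositions 3.1 and 4.3, Theorems 4.4 and 5.8]{KS}}]\label{thm:KS}
Let $X$ be a $\G$-boundary, let $x\in X$ be such that $\G_x/\G_x^0$ is amenable, and let $\pi=\la_{\G/\G_x}$.
\begin{enumerate}
\item[(i)] $\pi$ is part of a germinal representation $(\pi,\rho)$, and $C^*_\pi(\G)$ is simple.
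\item[(ii)] There is a faithful unital completely positive map $\psi\colon C^*_\pi(\G)\to C(\partial_F\G)$ with $\psi(\pi(g))=\one_{\Delta_g}$, where $\Delta_g$ is the closure of $\mathfrak{b}_X^{-1}(\interior X^g)$.
\item[(iii)] The image under $\mathfrak{b}_X$ of a non-empty open set has non-empty interior.
\end{enumerate}
\end{theorem}

\subsection{Trees}
We fix $d\geq3$ and a tree $T$ in which all valences lie between $3$ and $d$. Let $V$ be the set of vertices, $\cE$ the set of unoriented edges, $X=\partial T$ the space of ends, and $\overline{T}=V\cup X$ the end compactification.

Let $e$ be an oriented edge, with reverse $\bar e$. The \emph{half-tree} $T_e$ is the component of $T\setminus e$ containing the terminal vertex of $e$. Its set of ends $U_e$ is clopen in $X$, and $X=U_e\sqcup U_{\bar e}$. Let $D_n(e)$ be the set of oriented edges $f$ for which there is a non-backtracking edge path $e=e_0,e_1,\dots,e_n=f$. The sets $U_f$, $f\in D_n(e)$, partition $U_e$.

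Given $\G\leq\Aut(T)$, let $R_e$ be the subgroup of elements \emph{supported on} $T_e$, that is, fixing $T_{\bar e}$ pointwise. It fixes $e$, hence acts on each $D_n(e)$. If $T_e\subset T_f$, then $R_e\leq R_f$. If $T_e$ and $T_f$ are disjoint, then $R_e$ and $R_f$ commute.

If the vertex stabilizers of $\G$ are amenable, then the action on $\overline{T}$ is topologically amenable \cite[Section 5.2]{BO}. In that case $\G$ is exact and all stabilizers of points of $\overline T$ are amenable. Integrating the approximately equivariant maps $\overline T\to\pr(\G)$ shows that the action on $\pr(\overline{T})$ is amenable as well.

\subsection{Injectivity}\label{ss:inj}
We use the following theorems of Choi, Connes, Effros, Haagerup, Kirchberg and Lance (see \cite[Section 3.8 and Chapter 9]{BO} and \cite{EH}).
\begin{enumerate}
\item[(a)] A $C^*$-algebra is nuclear iff all its representations generate injective von Neumann algebras.
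\item[(b)] A von Neumann algebra $M\subset B(\cH)$ is injective iff the product map $M\odot M'\to B(\cH)$ is continuous for the minimal tensor norm. Injectivity passes to commutants and corners.
\item[(c)] If $A$ is exact, then the canonical map $A^{**}\odot D\to(A\otimes_{\min}D)^{**}$ is continuous for the minimal tensor norm, for every $C^*$-algebra $D$.
\end{enumerate}

\begin{lemma}\label{lem:covariant}
Let $Y$ be an amenable compact $\G$-space and $\pi$ a unitary representation of $\G$. If there is an equivariant unital $*$-homomorphism $C(Y)\to\pi(\G)''$, then $\pi(\G)''$ is injective.
\end{lemma}

\begin{proof}
The algebra $\pi(\G)''$ is generated by a representation of the nuclear $C^*$-algebra $C(Y)\rtimes\G$.
\end{proof}

\section{Vectors fixed on both sides of an edge}\label{sec:fixed}

Let $\G\leq\Aut(T)$. If $e\in D_n(f)$, then $\bar f\in D_n(\bar e)$, so the orbit $R_{\bar e}f$ is finite.

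\begin{definition}\label{def:large}
For $n\geq0$, put
\[
s_n=\sup_f\sum_{e\in D_n(f)}\frac{1}{|R_{\bar e}f|},
\]
where $f$ runs over the oriented edges. We say that $\G$ has \emph{large fixators} if $\limsup_n s_n^{1/n}\leq1$.
\end{definition}

\begin{example}\label{ex:large}
If $T$ is regular and $R_e$ is transitive on $D_n(e)$ for all $e$ and $n$, then $s_n=1$. At the other extreme, if all the groups $R_e$ are trivial, then $s_n\geq2^n$. Having large fixators passes to overgroups in $\Aut(T)$.
\end{example}

Given a unitary representation $\pi$, let $F_e\in\pi(\G)''$ be the projection onto the $R_e$-fixed vectors. The projections $F_e$ and $F_{\bar e}$ commute, and we set
\[
E_e=F_eF_{\bar e}.
\]
This projection depends only on the unoriented edge, and $\pi(g)E_e\pi(g)^*=E_{ge}$.

\begin{lemma}\label{lem:growth}
Let $\pi$ be tempered, let $o\in V$, and let $\cE_n$ be the set of unoriented edges in the ball of radius $n$ about $o$. Then
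\[
\Big\|\sum_{e\in\cE_n}E_e\Big\|\leq\beta_n:=n(n+1)\Big(1+d\sum_{j<n}s_j\Big).
\]
\end{lemma}

\begin{proof}
Since $\csr\subset C(X)\rtimes_r\G$, the representation $\pi$ is contained in the restriction to $\G$ of a covariant representation of $(\G,X)$. The projections $F_e$ are compatible with passing to subrepresentations. We may therefore assume that $\pi$ itself is part of a covariant representation $(\pi,\rho)$. Write $p(U)=\rho(\one_U)$ for clopen $U\subset X$.

We claim that for $e\in D_j(f)$,
\begin{equation}\label{eq:angle}
\|F_{\bar e}\,p(U_{\bar f})\|^2\leq\frac{1}{|R_{\bar e}f|}.
\end{equation}
Indeed, $U_{\bar f}$ has $|R_{\bar e}f|$ distinct translates under $R_{\bar e}$, and they are pairwise disjoint. If $\zeta$ is fixed by $R_{\bar e}$, then $\|p(gU_{\bar f})\zeta\|=\|p(U_{\bar f})\zeta\|$ for all $g\in R_{\bar e}$. Hence $|R_{\bar e}f|\,\|p(U_{\bar f})\zeta\|^2\leq\|\zeta\|^2$, which gives \eqref{eq:angle}.

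For $m\geq1$, let $L_m$ be the set of edges oriented away from $o$ whose terminal vertex is at distance $m$ from $o$. For $f\in L_m$ put $W_f=U_{f'}\setminus U_f$, where $f'\in L_{m-1}$ is the preceding edge; when $m=1$ we put $W_f=X\setminus U_f$. Then $W_f\subset U_{\bar f}$, and each point of $X$ lies in at most $d$ of the sets $W_f$, $f\in L_m$.

Let $e\in L_m$, and let $e_1,\dots,e_m=e$ be the edge path from $o$. Then
\[
X=U_e\sqcup W_{e_1}\sqcup\dots\sqcup W_{e_m}.
\]
For a unit vector $\xi$, the Cauchy--Schwarz inequality and \eqref{eq:angle} give
\[
\|E_e\xi\|^2\leq\|F_{\bar e}\xi\|^2\leq(m+1)\Big(\|p(U_e)\xi\|^2+\sum_{j=1}^m\frac{\|p(W_{e_j})\xi\|^2}{|R_{\bar e}e_j|}\Big).
\]
Summing over $e$ and grouping the terms according to $f=e_j$, we obtain
\begin{align*}
\sum_{e\in L_m}\|E_e\xi\|^2
&\leq(m+1)\Big(1+\sum_{j=1}^m\sum_{f\in L_j}\|p(W_f)\xi\|^2\sum_{e\in D_{m-j}(f)}\frac1{|R_{\bar e}f|}\Big)\\
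&\leq(m+1)\Big(1+d\sum_{j=1}^m s_{m-j}\Big).
\end{align*}
The lemma follows by summing over $1\leq m\leq n$.
\end{proof}

If $\sum_{e\in\cE}E_e$ were bounded, the subrepresentation generated by the ranges of the $E_e$ would embed in $\ell^2(\cE)\otimes\cH_\pi$, compatibly with the action of the commutant. The next proof shows that subexponential growth is enough to give the same estimate on tensor norms.

\begin{proposition}\label{prop:smooth}
Suppose that $\G$ has amenable vertex stabilizers and large fixators. Let $\pi$ be tempered and $M=\pi(\G)''$. Then $z=\bigvee_{e}E_e$ is a central projection of $M$, and $zM$ is injective.
\end{proposition}

\begin{proof}
The projection $z$ lies in $M$ and commutes with $\pi(\G)$, so it is central. Let $\la_\cE$ be the permutation representation on $\ell^2(\cE)$. For $y=\sum_g g\otimes y_g\in\bC[\G]\odot M'$, put
\[
\Phi(y)=\sum_g\pi(g)y_g,\qquad
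\Psi(y)=\sum_g\la_\cE(g)\otimes\pi(g)y_g,\qquad
\|y\|_{\min}=\Big\|\sum_g\la_\G(g)\otimes y_g\Big\|.
\]
Both $\Phi$ and $\Psi$ are $*$-homomorphisms. Edge stabilizers are amenable, so $\la_\cE\prec\la_\G$. Moreover, Fell's unitary $\delta_h\otimes\eta\mapsto\delta_h\otimes\pi(h)\eta$ commutes with $1\otimes M'$. Hence
\begin{equation}\label{eq:fell}
\|\Psi(y)\|\leq\Big\|\sum_g\la_\G(g)\otimes\pi(g)y_g\Big\|=\|y\|_{\min}.
\end{equation}

Define a linear map $J$ on the finitely supported vectors of $\ell^2(\cE)\otimes\cH_\pi$ by $J(\delta_e\otimes\eta)=E_e\eta$. The projections $E_e$ are equivariant and commute with $M'$, so $J\Psi(y)=\Phi(y)J$. By Lemma \ref{lem:growth}, the restriction of $J$ to $\ell^2(\cE_n)\otimes\cH_\pi$ has norm at most $\beta_n^{1/2}$, for any choice of base vertex.

Let $y=y^*$, let $e\in\cE$ and let $\xi\in E_e\cH_\pi$. Take an endpoint $o$ of $e$ as base vertex, and choose an integer $r$ such that every $g$ with $y_g\neq0$ moves $o$ by at most $r$. The vector $\Psi(y)^n(\delta_e\otimes\xi)$ is supported in $\cE_{nr+1}$. By \eqref{eq:fell},
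\[
\|\Phi(y)^n\xi\|=\|J\Psi(y)^n(\delta_e\otimes\xi)\|\leq\beta_{nr+1}^{1/2}\,\|y\|_{\min}^n\,\|\xi\|.
\]
Since $\G$ has large fixators, $\limsup_n\|\Phi(y)^n\xi\|^{1/n}\leq\|y\|_{\min}$. Thus $\xi$ lies in the spectral subspace of $\Phi(y)$ for the interval $[-\|y\|_{\min},\|y\|_{\min}]$. Such vectors span a dense subspace of $z\cH_\pi$, so $\|z\Phi(y)\|\leq\|y\|_{\min}$. Applying this to $y^*y$ gives the same inequality for all $y$.

Therefore $z\Phi$ extends to a representation of $\csr\otimes_{\min}M'$. As $\G$ is exact, Section \ref{ss:inj}(c) shows that the normal extension of $z\pi$ and the action of $M'$ together define a representation of $\csr^{**}\otimes_{\min}M'$ on $z\cH_\pi$. The algebra $zM$ is a direct summand of $\csr^{**}$, and its commutant on $z\cH_\pi$ is $zM'$. By Section \ref{ss:inj}(b), $zM$ is injective.
\end{proof}

\section{Nuclearity of local representations}\label{sec:local}

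We keep the notation of Section \ref{sec:fixed}, and put
\[
P_e=1-F_e,\qquad Q_e=P_eP_{\bar e}.
\]
The range of $P_e$ is the closed span of the ranges of the operators $1-\pi(g)$, $g\in R_e$. If $T_e\subset T_f$, then $P_e\leq P_f$. If $T_e$ and $T_f$ are disjoint, then $P_e$ and $P_f$ commute. Other pairs of these projections need not commute, but the situation is better for the $Q_e$.

\begin{lemma}\label{lem:commute}
For any unitary representation of $\G$, the projections $Q_e$, $e\in\cE$, commute with each other.
\end{lemma}

\begin{proof}
Orient two given edges so that $T_e\subset T_f$. Then $Q_e\leq P_e\leq P_f$, so $Q_e$ commutes with $P_f$. The projection $P_{\bar f}$ commutes with $P_e$, because $T_{\bar f}$ and $T_e$ are disjoint, and with $P_{\bar e}$, because $P_{\bar f}\leq P_{\bar e}$. So $Q_e$ also commutes with $P_{\bar f}$.
\end{proof}

We can now prove the main result of the section.

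\begin{theorem}\label{thm:nuclear}
Let $\G\leq\Aut(T)$ be a countable group with amenable vertex stabilizers and large fixators. If $\pi$ is tempered and $k$-local for some $k\geq1$, then $C^*_\pi(\G)$ is nuclear.
\end{theorem}

\begin{proof}
Every representation of $C^*_\pi(\G)$ is again tempered and $k$-local, so it suffices to prove that $M=\pi(\G)''$ is injective. Consider the central projections
\[
z_0=\bigvee_e E_e,\qquad z_1=\bigvee_e Q_e,\qquad z_2=1-(z_0\vee z_1).
\]
Their supremum is $1$, and $z_0M$ is injective by Proposition \ref{prop:smooth}. We show that $z_1M$ and $z_2M$ are injective.

\smallskip
\emph{The summand $z_1M$.} By Lemma \ref{lem:commute}, the $Q_e$ have a joint spectral measure on the space $\{0,1\}^\cE$ of subsets of $\cE$. It is equivariant and takes values in $M$, and $z_1$ is the spectral projection of the set of non-empty subsets.

Suppose that $T_{e_0},\dots,T_{e_k}$ are pairwise disjoint. Then $\prod_i(1-\pi(g_i))=0$ for all $g_i\in R_{e_i}$. Since the groups $R_{e_i}$ commute with each other, we can replace the factors by the projections $P_{e_i}$, one at a time. This gives $\prod_iP_{e_i}=0$, hence $\prod_iQ_{e_i}=0$. So the spectral measure is concentrated on those $S\subset\cE$ with the following property:
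\begin{equation}\label{eq:thin}
\text{the edges of $S$ do not bound $k+1$ pairwise disjoint half-trees.}
\end{equation}

For a non-empty $S\subset\cE$, let $\operatorname{ex}(S)\subset\overline T$ be the set of leaves and ends of the smallest subtree containing $S$. It is non-empty. Each leaf is an endpoint of an edge of $S$, which we orient towards the leaf. Each end is a limit of edges of $S$, which we orient away from a fixed vertex. In this way, finitely many distinct points of $\operatorname{ex}(S)$ give the same number of pairwise disjoint half-trees bounded by edges of $S$. Thus \eqref{eq:thin} implies $|\operatorname{ex}(S)|\leq k$.

Sending $S$ to the uniform probability measure on $\operatorname{ex}(S)$ is an equivariant Borel map from the non-empty sets satisfying \eqref{eq:thin} to $\pr(\overline T)$. It induces an equivariant unital $*$-homomorphism $C(\pr(\overline T))\to z_1M$. By Lemma \ref{lem:covariant}, $z_1M$ is injective.

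\smallskip
\emph{The summand $z_2M$.} On $z_2\cH_\pi$ we have $P_eP_{\bar e}=0=(1-P_e)(1-P_{\bar e})$, so $P_{\bar e}=1-P_e$. Any two edges can be oriented so that their half-trees are nested. Hence all the projections $z_2P_e$ commute. A point of their joint spectrum selects one half-tree for each edge, in such a way that a half-tree containing a selected one is also selected. Such a selection consists of the half-trees whose closures contain a given point of $\overline T$, and it determines this point. We obtain an equivariant unital $*$-homomorphism $C(\overline T)\to z_2M$, and Lemma \ref{lem:covariant} applies again.
\end{proof}

\begin{corollary}\label{cor:residual}
Let $\G$ be as in Theorem \ref{thm:nuclear}, and let $H$ be the pointwise stabilizer of a non-empty finite subset of $\overline T$. Then $C^*_{\la_{\G/H}}(\G)$ is a nuclear quotient of $\csr$. These quotients separate the elements of $\csr$, so $\csr$ is residually nuclear.
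\end{corollary}

\begin{proof}
The group $H$ is amenable, so $\la_{\G/H}$ is tempered. Identify $\G/H$ with an orbit in $\overline{T}^{\,k}$. If $g_0,\dots,g_k$ are supported on pairwise disjoint half-trees, then they commute, and each $k$-tuple is fixed by one of them. Hence $\la_{\G/H}$ is $k$-local, and Theorem \ref{thm:nuclear} applies.

The pointwise stabilizers $H_n$ of the balls about a vertex decrease to the trivial group. The functions $\one_{H_n}$ therefore converge pointwise to the canonical trace, and so $\la_\G\prec\bigoplus_n\la_{\G/H_n}$.
\end{proof}

The pure infiniteness in the next statement is a case of the result of Flores and Gondek \cite{FG}. We include a short proof for our setting.

\begin{corollary}\label{cor:Kirchberg}
Let $\G$ be as in Theorem \ref{thm:nuclear}, and suppose that $X$ is an extreme boundary. Then, for every $x\in X$, the quotient $\csx$ of $\csr$ is a Kirchberg algebra.
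\end{corollary}

\begin{proof}
Let $\pi=\la_{\G/\G_x}$ and $A=C^*_\pi(\G)$, and take $\rho$ and $\psi$ from Theorem \ref{thm:KS}. The algebra $A$ is separable, simple and nuclear. We prove that it is purely infinite.

We first show that for every non-empty clopen $U\subset X$ there is an isometry $v\in A$ with $\rho(\one_U)v=v$. By Example \ref{ex:large}, some $R_e$ contains a non-trivial element $g$. As $\rho$ is faithful and $g$ acts non-trivially on $X$, the element $w=1-\pi(g)$ is non-zero. The germinal relation gives $w=\rho(\one_{U_e})w$. By simplicity, there are $y_1,\dots,y_n\in A$ with $\sum_iy_i^*w^*wy_i=1$. Choose $h_1,\dots,h_n\in\G$ such that the sets $h_iU_e$ are pairwise disjoint and contained in $U$. Then $v=\sum_i\pi(h_i)wy_i$ is as required. In particular, $A\neq\bC$.

Now let $a\in A$ be positive and non-zero. Since $\psi$ is faithful, we may assume $\|\psi(a)\|=1$. Choose a self-adjoint element $b=\sum_{h\in K}c_h\pi(h)$, with $K$ finite, such that $\|a-b\|<1/4$. The open set $Z=\{\psi(b)>3/4\}$ is non-empty. By Theorem \ref{thm:KS}(iii), there is a non-empty clopen $U\subset\mathfrak{b}_X(Z)$. After shrinking $U$ finitely many times, each $h\in K$ either fixes $U$ pointwise or satisfies $hU\cap U=\emptyset$.

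Take $y\in Z$ with $\mathfrak{b}_X(y)\in U$. For $h\in K$, we have $y\in\Delta_h$ iff $h$ fixes $U$ pointwise. Therefore
\[
\rho(\one_U)\,b\,\rho(\one_U)=\psi(b)(y)\,\rho(\one_U).
\]
With $v$ as above, $v^*bv=\psi(b)(y)1$, and so $v^*av\geq1/2$. Hence $A$ is purely infinite.
\end{proof}

\section{An obstruction to nuclearity}\label{sec:obstruction}

From now on, $T$ is $d$-regular and $q=d-1$. We color its edges by $\Omega=\{1,\dots,d\}$ so that each color occurs once at each vertex. The \emph{local action} $\sigma(g,v)\in\Sym(\Omega)$ of $g\in\Aut(T)$ at a vertex $v$ is the permutation of colors induced by the map from the edges at $v$ to the edges at $gv$.

The color-preserving automorphisms form a group $\La\cong(\Z/2)^{*d}$, which acts simply transitively on $V$. Being virtually free, $\La$ has the property of rapid decay \cite{Haa,Jol}: there is a polynomial $C$ such that
\begin{equation}\label{eq:RD}
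\|\la_\La(f)\|\leq C(n)\|f\|_2
\end{equation}
for every $f\in\bC[\La]$ supported on words of length $n$.

Fix a vertex $o$, and let $S_n\subset V$ be the sphere of radius $n$ about $o$. For $v\in V$, let $\nu_v$ be the uniform probability measure on $X$ seen from $v$, and put $\nu=\nu_o$. Then $\frac{d\nu_v}{d\nu}(x)=q^{b_x(v)}$, where
\[
b_x(v)=\lim_{w\to x}\big(\operatorname{dist}(o,w)-\operatorname{dist}(v,w)\big).
\]

\begin{lemma}\label{lem:orbits}
Let $\La\leq\G\leq\Aut(T)$, and suppose that $\G_o$ is not $2$-transitive on the neighbors of $o$. For $n\geq1$, every orbit of a vertex stabilizer $\G_v$ on the sphere of radius $n$ about $v$ has at most $\theta_n|S_n|$ elements, where
\[
\theta_n=(1-1/q)^{\lfloor(n-1)/2\rfloor}.
\]
\end{lemma}

\begin{proof}
Let $F'\leq\Sym(\Omega)$ be the local action of $\G_o$ at $o$. Since $\La\leq\G$, all local actions of elements of $\G$ belong to $F'$.

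Call a color $c$ \emph{special} if $F'_c$ is transitive on $\Omega\setminus\{c\}$. If there were two special colors, then $F'$ would be transitive, as $d\geq3$, and hence $2$-transitive. So at most one color is special.

Consider a geodesic from $v$ with colors $c_1,\dots,c_n$, and let $c_1',\dots,c_n'$ be the colors of its image under an element of $\G_v$. Then $(c_i',c_{i+1}')\in F'\cdot(c_i,c_{i+1})$. Given $c_i'$, there are at most $q$ possibilities for $c_{i+1}'$, and at most $q-1$ if $c_i$ is not special. Consecutive colors are distinct, so at least $\lfloor(n-1)/2\rfloor$ of $c_1,\dots,c_{n-1}$ are not special. Since $|S_n|=dq^{n-1}$, the bound follows.
\end{proof}

The next proof uses a Radon transform to place part of $\ell^2(V)$ inside a germinal representation, and then shows that this particular part is not injective.

\begin{theorem}\label{thm:noninjective}
Let $\La\leq\G\leq\Aut(T)$ be countable, and suppose that $\G_o$ is not $2$-transitive on the neighbors of $o$. Then there is a germinal representation $(\pi,\rho)$ of $(\G,X)$ such that $\pi(\G)''$ is not injective.
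\end{theorem}

\begin{proof}
\emph{Step 1: the representation.} For $x\in X$, let $V_x$ be the set of $\G_x^0$-orbits in $V$, and write $[v]_x$ for the orbit of $v$. For $u,v\in V$, the set
\[
\{x:[u]_x=[v]_x\}=\bigcup_{gu=v}\interior X^g
\]
is open. Hence the sections $x\mapsto\delta_{[v]_x}$ define a measurable field of Hilbert spaces, and we put $\cH=\int_X^\oplus\ell^2(V_x)\,d\nu(x)$. Each $g\in\G$ induces bijections $V_{g^{-1}x}\to V_x$. Let $\rho$ be the representation of $C(X)$ by multiplication, and let
\[
(\pi(g)\eta)(x)=q^{b_x(go)/2}\,g\cdot\eta(g^{-1}x).
\]
Then $(\pi,\rho)$ is a covariant representation.

An element $g\in\G_x^0$ fixes all sufficiently distant vertices of the ray $[o,x)$. Therefore
\begin{equation}\label{eq:horo}
\begin{gathered}
b_x(go)=0,\quad\text{the midpoint $m$ of $[o,go]$ is a vertex of $[o,x)$},\\
\text{and}\quad gm=m.
\end{gathered}
\end{equation}
Since $g$ also acts trivially on $V_x$, the pair $(\pi,\rho)$ is germinal.

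\smallskip
\emph{Step 2: a bounded intertwiner.} For $v\in V$, consider the unit vector
\[
\xi_v(x)=q^{b_x(v)/2}\delta_{[v]_x}.
\]
We have $\pi(g)\xi_v=\xi_{gv}$. The kernel $\kappa(u,v)=\langle\xi_v,\xi_u\rangle$ is thus $\G$-invariant. Its entries are non-negative, and $\kappa(v,v)=1$.

Suppose that $v\neq o$ and $\kappa(o,v)\neq0$. By \eqref{eq:horo}, $v\in S_{2n}$ for some $n\geq1$, and $v\in\G_mo$, where $m\in S_n$ is the midpoint of $[o,v]$. Also by \eqref{eq:horo},
\[
\kappa(o,v)=\nu(\{x:v\in\G_x^0o\})\leq\nu(\{x:m\in[o,x)\})=\frac1{|S_n|}.
\]
Lemma \ref{lem:orbits} now gives
\[
\sum_{v\in S_{2n}}\kappa(o,v)^2\leq\sum_{m\in S_n}\frac{|\G_mo|}{|S_n|^2}\leq\theta_n.
\]
Under the identification of $V$ with $\La$, the $\La$-invariant kernels are right convolution operators. By \eqref{eq:RD}, $\kappa$ is a bounded operator on $\ell^2(V)$, with
\[
\|\kappa\|\leq1+\sum_{n\geq1}C(2n)\,\theta_n^{1/2}<\infty.
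\]
Consequently $\delta_v\mapsto\xi_v$ extends to a bounded operator $\mathcal{R}\colon\ell^2(V)\to\cH$, with $\mathcal{R}^*\mathcal{R}=\kappa$, which intertwines the permutation representation $\la_V$ and $\pi$.

Let $N=\la_V(\G)'$. It is contained in the right group von Neumann algebra of $\La$, so $\tau(a)=\langle a\delta_o,\delta_o\rangle$ is a faithful normal trace on $N$. Let $s\in N$ be the support projection of $\kappa$. By the polar decomposition of $\mathcal{R}$, the algebra $sNs$ is isomorphic to a corner of $\pi(\G)'$.

\smallskip
\emph{Step 3: non-injectivity.} Suppose that $\pi(\G)''$ is injective. Then so is $sNs$. Applying Section \ref{ss:inj}(b) to its standard representation, and evaluating at the trace vector, we get
\begin{equation}\label{eq:hypertrace}
\sum_i\tau(x_ix_i^*)\leq\Big\|\sum_ix_i\otimes\overline{x_i}\Big\|_{\min}
\end{equation}
for every finite family of elements $x_i\in sNs$.

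Let $O_1,\dots,O_l$ be the orbits of $\G_o$ on $S_n$. By Lemma \ref{lem:orbits}, $l\geq\theta_n^{-1}$. Let $a_i\in N$ be the $\G$-invariant kernel with $a_i(o,\cdot)=|O_i|^{-1/2}\one_{O_i}$, and put $x_i=\kappa^{1/2}a_i\kappa^{1/2}\in sNs$. The kernels $a_i$ and $\kappa$ have non-negative entries, and $\kappa$ has ones on the diagonal. Therefore
\[
\tau(x_ix_i^*)=\tau(a_i\kappa a_i^*\kappa)\geq\tau(a_ia_i^*)=1.
\]

The operator $\sum_ia_i\otimes\overline{a_i}$ is right convolution on $\La\times\La$ by the function
\[
f=\sum_i|O_i|^{-1}\one_{O_i\times O_i},
\]
and $\|f\|_2^2=l$. Write it as $\sum_{t}r(t)\otimes b_t$, where $r$ is the right regular representation of $\La$ and $b_t=\sum_{t'}f(t,t')r(t')$. Using \eqref{eq:RD} twice,
\[
\Big\|\sum_tr(t)\otimes b_t\Big\|\leq\Big\|\sum_t\|b_t\|\,r(t)\Big\|\leq C(n)\Big(\sum_t\|b_t\|^2\Big)^{1/2}\leq C(n)^2\,l^{1/2}.
\]
Now \eqref{eq:hypertrace} gives $l\leq\|\kappa\|^2C(n)^2l^{1/2}$. Hence
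\[
\theta_n^{-1}\leq l\leq\|\kappa\|^4C(n)^4
\]
for all $n$. This is impossible, since $\theta_n^{-1}$ grows exponentially.
\end{proof}

\section{Quasi-regular representations of Le Boudec's groups}\label{sec:LB}

Let $F\leq F'\leq\Sym(\Omega)$, where $F$ acts freely on $\Omega$ and $F'$ preserves each orbit of $F$. The Burger--Mozes group $U(F)$ consists of the automorphisms of $T$ all of whose local actions lie in $F$ \cite{BM}. Le Boudec's group $G(F,F')$ consists of the automorphisms whose local actions all lie in $F'$, and lie in $F$ at all but finitely many vertices \cite{LB16,LB17}.

The local actions of an automorphism at the two endpoints of an edge agree on the color of that edge. If both lie in $F$, they are therefore equal. It follows that $U(F)$ acts freely on the oriented edges. It also follows that the elements of $G(F,F')$ which fix a vertex $v$, and have local actions in $F$ outside a given ball about $v$, form a finite group. So $G(F,F')$ is countable and has locally finite vertex stabilizers. The space $X$ is an extreme boundary for $\La$ and for its subgroups of finite index, hence also for $U(F)$ and $G(F,F')$.

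The action of $U(F)$ on $X$ is amenable, minimal and topologically free. By \cite{AS}, the algebra
\[
B=C(X)\rtimes U(F)=C(X)\rtimes_rU(F)
\]
is simple. We denote its canonical unitaries by $u_h$, $h\in U(F)$.

\begin{lemma}\label{lem:same}
Let $\G=G(F,F')$. There are elements $u_g\in B$, $g\in\G$, such that every germinal representation $(\pi,\rho)$ of $(\G,X)$ induces a faithful representation of $B$ which sends $u_g$ to $\pi(g)$. In particular, all the algebras $C^*_\pi(\G)$ are isomorphic to
\[
A(F,F'):=C^*(u_g:g\in\G)\subset B.
\]
\end{lemma}

\begin{proof}
Let $g\in\G$. On each sufficiently distant half-tree, the local action of $g$ is a constant element of $F$, so $g$ agrees there with an element of $U(F)$. Hence there are a clopen partition $X=U_1\sqcup\dots\sqcup U_n$ and elements $h_i\in U(F)$ with $g=h_i$ on $U_i$. Put $u_g=\sum_iu_{h_i}\one_{U_i}$.

A germinal pair $(\pi,\rho)$ restricts to a covariant representation of $(U(F),X)$, and so gives a representation of $B$, which is faithful by simplicity. The germinal relation gives $\pi(g)\rho(\one_{U_i})=\pi(h_i)\rho(\one_{U_i})$, so $u_g$ is sent to $\pi(g)$.
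\end{proof}

\begin{theorem}\label{thm:LB}
Let $\G=G(F,F')$ and $x\in X$. The following are equivalent:
\begin{enumerate}
\item[(i)] $F'$ is $2$-transitive on $\Omega$;
\item[(ii)] $\G$ has large fixators;
\item[(iii)] $C^*_\pi(\G)$ is nuclear for every $k$ and every tempered $k$-local representation $\pi$;
\item[(iv)] $\csx$ is a Kirchberg algebra;
\item[(v)] $\csx$ is nuclear.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\implies$(ii): Let $e$ be an oriented edge of color $c$ with terminal vertex $v$, and let $\sigma\in F'_c$. For each $c'\neq c$ there is $\sigma_{c'}\in F$ with $\sigma_{c'}(c')=\sigma(c')$. Consider the automorphism which fixes $T_{\bar e}$ pointwise, has local action $\sigma$ at $v$, and has constant local action $\sigma_{c'}$ on the branch attached to $v$ by the edge of color $c'$. It belongs to $R_e$. Since $F'_c$ is transitive on $\Omega\setminus\{c\}$, the group $R_e$ is transitive on $D_1(e)$. As $R_f\leq R_e$ for $f\in D_1(e)$, induction shows that $R_e$ is transitive on each $D_n(e)$. By Example \ref{ex:large}, $s_n=1$ for all $n$.

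(ii)$\implies$(iii) and (ii)$\implies$(iv): These are Theorem \ref{thm:nuclear} and Corollary \ref{cor:Kirchberg}.

(iii)$\implies$(v) and (iv)$\implies$(v): The first holds because $\la_{\G/\G_x}$ is tempered and $1$-local. The second is trivial.

(v)$\implies$(i): By Lemma \ref{lem:same}, every germinal representation of $\G$ generates a nuclear $C^*$-algebra, hence an injective von Neumann algebra. By Theorem \ref{thm:noninjective}, the local action of $\G_o$ is $2$-transitive. It is contained in $F'$.
\end{proof}

\begin{corollary}\label{cor:simple}
There is a finitely generated non-amenable simple group $\G$ such that $\csr$ has a unique trace, is residually nuclear, and maps onto a Kirchberg algebra.
\end{corollary}

\begin{proof}
Take $d=5$, let $F$ be generated by a $5$-cycle, and let $F'=\operatorname{Alt}(5)$. Let $\G\leq G(F,F')$ be the subgroup of index two which preserves the bipartition of $T$. By \cite{LB16}, this subgroup is finitely generated and simple whenever $F$ is simply transitive and $F'$ is generated by the derived subgroups of its point stabilizers, as is the case here.

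The space $X$ is a faithful extreme boundary of $\G$. So $\G$ is non-amenable, and it has the unique trace property by \cite{BKKO}. The groups $R_e$ are the same for $\G$ as for $G(F,F')$, so $\G$ has large fixators. Now apply Corollaries \ref{cor:residual} and \ref{cor:Kirchberg}.
\end{proof}

We now justify the claim in the introduction that these algebras contain no non-constant function on the boundary.

\begin{proposition}\label{prop:nofunctions}
Inside $B$, we have $A(F,F')\cap C(X)=\bC1$.
\end{proposition}

\begin{proof}
For $t\in\R$, the formula
\[
(\pi_t(g)\eta)(x)=q^{(1/2+it)b_x(go)}\eta(g^{-1}x)
\]
defines a germinal representation on $L^2(X,\nu)$. Let $\omega_t$ be the state of $B$ given by the constant vector $\one$. The number $\omega_t(u_g)$ is the value at $go$ of the spherical function with parameter $1/2+it$. This is the unique radial eigenfunction of the adjacency operator with value $1$ at $o$ and eigenvalue $q^{1/2}(q^{it}+q^{-it})$ (see \cite{FN}). Hence $\omega_t=\omega_{-t}$ on $A(F,F')$.

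Let $f\in A(F,F')\cap C(X)$. Let $e$ be an edge starting at $o$, and let $g\in\La$ send $o$ to its terminal vertex. Then
\[
\omega_t(fu_g)=q^{1/2+it}\int_{U_e}f\,d\nu+q^{-1/2-it}\int_{U_{\bar e}}f\,d\nu
\]
is an even function of $t$. Therefore $q\int_{U_e}f\,d\nu=\int_{U_{\bar e}}f\,d\nu$. Since $\nu(U_{\bar e})=q\,\nu(U_e)$, the $\nu$-average of $f$ over $U_e$ equals $\int f\,d\nu$.

The same applies to all translates of $f$. So for every vertex $v$ and every edge $e$ starting at $v$, the $\nu_v$-average of $f$ over $U_e$ equals $m(v):=\int f\,d\nu_v$. If $v'$ is the terminal vertex of $e$, then $\nu_v$ and $\nu_{v'}$ are proportional on $U_e$, and $U_e$ is a disjoint union of sets $U_{e'}$ with $e'$ starting at $v'$. Thus $m(v)=m(v')$. It follows that $f$ has the same $\nu$-average over all the sets $U_e$ with $e$ oriented away from $o$. Being continuous, $f$ is constant.
\end{proof}

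Crossed products by amenable boundaries are the standard nuclear algebras containing a reduced group $C^*$-algebra \cite{Oz,KK}. For the modular group we obtain a smaller one, which is not the crossed product of any factor of the boundary action.

\begin{corollary}
Let $\G_0=\mathrm{PSL}_2(\Z)$ act on the boundary $X$ of the $3$-regular tree. There is a Kirchberg algebra $A$ with
\[
C^*_{\la_{\G_0}}(\G_0)\subset A\subset C(X)\rtimes_r\G_0\qquad\text{and}\qquad A\cap C(X)=\bC1.
\]
\end{corollary}

\begin{proof}
Take $d=3$, $F=\operatorname{Alt}(3)$ and $F'=\Sym(3)$. Then $U(F)\cong(\Z/3)*(\Z/2)\cong\G_0$, and $A=A(F,F')$ has the required properties.
\end{proof}

Our proof of nuclearity passes through the bidual, and gives no information on $K$-theory. We end with the question that remains before these algebras can be identified.

\begin{question}
Let $F'$ be $2$-transitive. Does $A(F,F')$ satisfy the universal coefficient theorem, and what is its $K$-theory?
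\end{question}

\end{document}
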